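\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leg}{\mathrm{Leg}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The reduction theorem for the curvature of planar webs]{A short proof of the reduction theorem for the curvature of planar webs along an invariant curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W=\W_n\boxtimes\W_{d-n}$ be a web on $(\C^2,0)$ and let $C$ be an irreducible curve, totally invariant by $\W_n$ and transverse to the regular web $\W_{d-n}$. \textsc{Bedrouni} proved that $K(\W)-K(\W_n)$ has no pole along $C$. We give a short self-contained proof, with no case distinction, by writing down a holomorphic primitive of $K(\W)-K(\W_n)-K(\W_{d-n})$. This primitive exists even when $\W_{d-n}$ is not regular. From the same formula we recover his results on non-degenerate webs and on products of dual webs of reduced convex foliations.
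\end{abstract}

\maketitle

\section*{Introduction}

\noindent Outside a curve $\Delta(\W)$, its discriminant, a $d$-web $\W$ on a complex surface is locally a superposition of $d$ pairwise transverse foliations. Any three of them have a curvature, introduced by \textsc{Blaschke} and \textsc{Dubourdieu}~\cite{BD28}, and these curvatures add up to a meromorphic $2$-form $K(\W)$ whose poles lie in $\Delta(\W)$. To prove that a web on $\pp$ is flat, that is, $K(\W)\equiv0$, it is enough to rule out these poles. Criteria for doing so are due to \textsc{Pereira} and \textsc{Pirio}~\cite[Theorem~7.1]{PP10}, to \textsc{Mar\'{\i}n} and \textsc{Pereira}~\cite[Theorem~1, Proposition~2.6]{MP13}, and to \textsc{Bedrouni} and \textsc{Mar\'{\i}n}~\cite[Theorem~2.1]{BM24}.
\smallskip

\noindent Consider a web $\W=\W_n\boxtimes\W_{d-n}$, where $\W_n$ leaves an irreducible curve $C$ totally invariant and $\W_{d-n}$ is regular and transverse to $C$. The main result of \textsc{Bedrouni}'s paper~\cite{Bed26} is the following reduction theorem \cite[Theorem~3.1]{Bed26}: {\sl the form $K(\W)-K(\W_n)$ is holomorphic along $C$.} His proof sorts the irreducible factors of $\W_n$ according to whether $C$ is weakly or strongly invariant. The first kind is treated by a case-by-case expansion of the fundamental form of a $3$-web \cite[Lemma~3.2]{Bed26}, which builds on \cite[Lemma~2.2]{MP13}. The second kind is treated by the barycenter criterion \cite[Theorem~1]{MP13}.
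\smallskip

\noindent First, we prove this theorem without any of these tools (Theorem~\ref{thm:reduction}). A $3$-subweb that meets both factors has a slope $p$ transverse to $C$ and a slope $q$ tangent to $C$, so $q-p$ is a unit. We normalize its fundamental form so that the other two differences of slopes, which may vanish to any order on $C$, enter only through a logarithmic derivative along the direction $q$. This direction being tangent to $C$, the form has a pole of order less than $1$. The sum of all these forms is single-valued, and therefore has no pole at all.
\smallskip

\noindent The last step, in which monodromy removes fractional poles, comes from \cite[Proposition~2.6]{MP13} and is also used in \cite{Bed26}. Computing directly with \textsc{Puiseux} series of slopes is the approach of \cite[\S2]{BM24}, where a symmetric formula for the fundamental form is used. What we add is the asymmetric normalization of Lemma~\ref{lem:eta}, which makes it unnecessary to compute any term of these series.
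\smallskip

\noindent Next, we read off from the same formula the results of \cite{Bed26} on non-degenerate webs (Theorem~\ref{thm:strong}). Finally, we deduce the flatness theorem of \cite{Bed26} (Theorem~\ref{thm:flat}). These two complements play no part in the proof of the reduction theorem, which ends in \S\ref{subsec:reduction}.

\section{Preliminaries}

\subsection{Webs}
Our reference is \cite{PP15}. Locally, a $d$-web $\W$ is given by a symmetric form $\sum_{i+j=d}a_{ij}\,\dd x^i\dd y^j$ with holomorphic coefficients, isolated zeros and non-zero discriminant. The zeros of the discriminant form $\Delta(\W)$, and $\W$ is {\sl regular} if there are none. The superposition $\boxtimes$ corresponds to the product of forms. An irreducible curve $C$ is {\sl totally invariant} by $\W$ (resp.\ {\sl transverse} to $\W$) if, at a generic point of $C$, all (resp.\ none) of the directions of $\W$ are tangent to $C$.

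\subsection{Curvature}
A regular $3$-web can be defined locally by three $1$-forms with $\omega_1+\omega_2+\omega_3=0$. Its {\sl fundamental form} is the unique $\eta$ satisfying $\dd\omega_i=\eta\wedge\omega_i$ for $i=1,2$, and hence for $i=3$. Multiplying the $\omega_i$ by a common factor $g$ adds $\dd g/g$ to $\eta$, so the {\sl curvature} $\dd\eta$ depends only on the web. For a $d$-web, $K(\W)$ is defined outside $\Delta(\W)$ by summing over the local $3$-subwebs; it is zero if $d\leq2$. It extends meromorphically across $\Delta(\W)$. We call a meromorphic form {\sl holomorphic along $C$} if it is holomorphic near the generic points of $C$.

\section{Local study of the slopes of a web near a curve}\label{sec:slopes}

\noindent Let $\W$ be a $d$-web and $C$ an irreducible curve. At a generic point of $C$, take coordinates $(x,y)$ such that $C=\{y=0\}$ and $\partial_y$ is not a direction of $\W$. On a small bidisc, the {\sl slopes} $\dd y/\dd x$ of $\W$ are the roots of a monic polynomial with holomorphic coefficients. They are bounded, they are distinct for $y\neq0$, and they are permuted when $y$ turns around $0$. Put $y=t^N$ with $N=d!$. The slopes become single-valued, so by \textsc{Riemann}'s extension theorem they belong to $\OO:=\C\{x,t\}$. Since two of them can agree only on $t=0$,
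\begin{equation}\label{eq:differences}
\text{\sl the difference of two distinct slopes is a power of $t$ times a unit of $\OO$.}
\end{equation}
The monodromy $\sigma\colon t\mapsto e^{2\mathrm{i}\pi/N}t$ permutes the slopes of each factor of $\W$. It commutes with $\partial_x$ and with $\partial_y=\frac{t}{Ny}\partial_t$; we denote these derivatives by subscripts. The {\sl coefficients} of a $1$-form will always be those of $\dd x$ and $\dd y$.

For $g\in\OO[1/t]$, let $\ord g\in\frac1N\mathbb{Z}\cup\{\infty\}$ be the smallest exponent of $y$ occurring in $g$. We introduce the $\OO$-module
\[
\M:=\frac{t}{y}\,\OO=\{g\in\OO[1/t]\ :\ \ord g>-1\}\supset\OO .
\]

\begin{lem}\label{lem:M}
\textbf{1.} If $g\in\OO$, then $g_y\in\M$.

\noindent\textbf{2.} If $f=y^{\mu}u$, with $\mu\in\frac1N\mathbb{Z}$ and $u$ a unit of $\OO$, then $f_x/f\in\OO$ and $f_y/f\in\mu/y+\M$.

\noindent\textbf{3.} A $\sigma$-invariant element of $\M$ is a holomorphic function of $(x,y)$.
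\end{lem}

\begin{proof}
The first assertion follows from $\partial_y=\frac{t}{Ny}\partial_t$. For the second, $f_x/f=u_x/u$ and $f_y/f=\mu/y+u_y/u$. For the third, a $\sigma$-invariant series contains only integral powers of $y$, and an integer greater than $-1$ is non-negative.
\end{proof}

\section{Holomorphy of the curvature along an invariant curve}

\subsection{The reduction theorem}\label{subsec:reduction}
The second assertion below is \cite[Theorem~3.1]{Bed26}.

\begin{thm}\label{thm:reduction}
Let $\W=\W_n\boxtimes\W_{d-n}$ be a $d$-web on $(\C^2,0)$, and let $C$ be an irreducible curve which is totally invariant by $\W_n$ and transverse to $\W_{d-n}$. Then
\[
K(\W)-K(\W_n)-K(\W_{d-n})
\]
is holomorphic along $C$. If moreover $\W_{d-n}$ is regular, then $K(\W)-K(\W_n)$ is holomorphic along $C$; thus $K(\W)$ is holomorphic along $C$ exactly when $K(\W_n)$ is.
\end{thm}

\noindent We keep the notation of \S\ref{sec:slopes} and begin with a formula.

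\begin{lem}\label{lem:eta}
Let $p,q,r$ be three distinct slopes and put $f=\frac{r-p}{q-r}$. The $3$-web they define has curvature $\dd\eta_{pqr}$, where
\begin{equation}\label{eq:eta}
\eta_{pqr}=p_y\,\dd x+B\,(\dd y-p\,\dd x),\qquad
B=\frac{1}{q-p}\left(q_y-p_y+\frac{f_x}{f}+q\,\frac{f_y}{f}\right).
\end{equation}
\end{lem}

\begin{proof}
Write $\omega_s=\dd y-s\,\dd x$. The forms $\omega_p$, $f\omega_q$ and $-(1+f)\,\omega_r$ define the $3$-web for $y\neq0$, and their sum is zero. We have $\dd\omega_p=p_y\,\dd x\wedge\dd y=\eta_{pqr}\wedge\omega_p$ and
\[
\dd(f\omega_q)=(fq_y+f_x+qf_y)\,\dd x\wedge\dd y
=f\big(p_y+(q-p)B\big)\,\dd x\wedge\dd y=\eta_{pqr}\wedge f\omega_q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Set
\[
\theta=\frac12\sum_{p,q,r}\eta_{pqr},
\]
where $p$ runs over the slopes of $\W_{d-n}$, $q$ over those of $\W_n$, and $r$ over the slopes of $\W$ other than $p$ and $q$. A set of three slopes meeting both factors has two elements in one of them, either of which can be $r$. It therefore occurs exactly twice in the sum, and Lemma~\ref{lem:eta} gives
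\[
\dd\theta=K(\W)-K(\W_n)-K(\W_{d-n}).
\]

In each term, $\ord p=0$ by transversality and $q\in t\OO$ by total invariance. By \eqref{eq:differences}, $q-p$ is a unit of $\OO$ and $f$ is $y^\mu$ times a unit, for some $\mu$. Lemma~\ref{lem:M} shows that $p_y$, $q_y$ and $f_x/f$ lie in $\M$, and that $qf_y/f\in\mu q/y+\M=\M$. By \eqref{eq:eta}, the coefficients of $\theta$ lie in $\M$. They are $\sigma$-invariant, because $\sigma$ permutes the terms of the sum. Hence $\theta$ is holomorphic by Lemma~\ref{lem:M}, and so is $\dd\theta$.

The second assertion follows, since a regular web has holomorphic curvature.
\end{proof}

\subsection{Non-degenerate webs}
At a generic point of $C$, the irreducible factors of $\W_n$ correspond to the orbits of $\sigma$ on its slopes. The slopes in an orbit of length $\nu$ are series in $y^{1/\nu}$, all of the same order $\rho=\kappa/\nu$. In the terminology of \cite[\S2]{Bed26}, the factors with $\rho<1$ make up $\W_n^{\rm wk}$, the others make up $\W_n^{\rm str}$, and $\W_n^{\rm wk}$ is {\sl non-degenerate along $C$} when its factors obey three conditions:
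\begin{itemize}
\item[($\mathfrak a$)] each has $\gcd(\nu,\kappa)\leq2$;
\item[($\mathfrak b$)] if two have the same $\rho$, then both have $\gcd(\nu,\kappa)=1$;
\item[($\mathfrak c$)] no three have the same $\rho$.
\end{itemize}
The next statement is \cite[Theorem~3.6]{Bed26}. For $\W=\W_n^{\rm wk}$ it is \cite[Proposition~3.3]{Bed26}.

\begin{thm}\label{thm:strong}
In the situation of Theorem~\ref{thm:reduction}, suppose that $\W_{d-n}$ is regular and that $\W_n^{\rm wk}$ is non-degenerate along $C$. Then $K(\W)-K(\W_n^{\rm str})$ has no pole along $C$.
\end{thm}

\noindent This time we need one residue of \eqref{eq:eta}.

\begin{lem}\label{lem:residue}
In Lemma~\ref{lem:eta}, suppose that $p$ and $q-p$ have the same order $\rho$, with $0<\rho<1$. Put $\mu=\ord f$ and $\lambda(x)=\frac{q}{q-p}\big|_{t=0}$. Then $\eta_{pqr}-(\rho+\mu\lambda)\,\dd y/y$ has coefficients in $\M$.
\end{lem}

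\begin{proof}
By \eqref{eq:differences}, $\frac{1}{q-p}\in\M$ and $\frac{q}{q-p}\in\lambda+t\OO$. Lemma~\ref{lem:M} then yields
\[
B=\frac{(q-p)_y}{q-p}+\frac{1}{q-p}\,\frac{f_x}{f}+\frac{q}{q-p}\,\frac{f_y}{f}\ \in\ \frac{\rho+\mu\lambda}{y}+\M .
\]
As $p\in t\OO$, the other coefficient $p_y-pB$ lies in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix $\rho\in(0,1)$ and let $c_s(x)$ denote the coefficient of $y^\rho$ in a slope $s$. Non-degeneracy implies:
\begin{itemize}
\item[($*$)] {\sl among the slopes $s$ of order $\rho$, no three have the same $c_s$; and if two have the same $c_s$, then all the $c_s$ are constant multiples of one another.}
\end{itemize}
Indeed, within one orbit the $c_s$ are the functions $e^{2\mathrm{i}\pi j\kappa/\nu}c(x)$, $1\le j\le\nu$. They are proportional, and each occurs $\gcd(\nu,\kappa)$ times. If only one orbit has order $\rho$, then ($*$) follows from ($\mathfrak a$). If several do, there are exactly two by ($\mathfrak c$), and neither contains a repetition by ($\mathfrak b$). A repeated coefficient then occurs once in each orbit, which again gives ($*$).

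By Theorem~\ref{thm:reduction} we need only consider $K(\W_n)-K(\W_n^{\rm str})$. It is the sum of the curvatures of those triples of slopes of $\W_n$ whose smallest order $\rho$ is less than $1$. In such a triple, choose $p$ of order $\rho$. By ($*$) we can name the other two slopes $q$ and $r$ so that $c_q\neq c_p$. Lemma~\ref{lem:residue} applies, with $\lambda=c_q/(c_q-c_p)$. If $c_q=0$, then $\lambda=0$. If $c_r\notin\{c_p,c_q\}$, then $\mu=0$. Otherwise a non-zero coefficient is repeated, and $\lambda$ is constant by ($*$). So $(\rho+\mu\lambda)\,\dd y/y$ is always closed, and the curvature of the triple has a primitive with coefficients in $\M$.

Adding these primitives and averaging over the powers of $\sigma$, we obtain a primitive of $K(\W_n)-K(\W_n^{\rm str})$ which is holomorphic by Lemma~\ref{lem:M}.
\end{proof}

\begin{eg}
Lemma~\ref{lem:residue} also computes poles. The $6$-web $\W$ of \cite[Example~4.3]{Bed26}, which violates ($\mathfrak c$), has slopes $\pm\sqrt y$, $\pm x\sqrt y$ and $\pm\sqrt{y+y^2}$. The argument above disposes of all the triples except the four
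\[
p=\varepsilon\sqrt y,\qquad q=\varepsilon'x\sqrt y,\qquad r=\varepsilon\sqrt{y+y^2},\qquad \varepsilon,\varepsilon'=\pm1 .
\]
For these, $\mu=1$ and $\lambda=x/(x-\varepsilon\varepsilon')$. Modulo holomorphic forms, $K(\W)$ therefore equals
\[
\dd\left(\frac{4x^2}{x^2-1}\right)\wedge\frac{\dd y}{y}=-\frac{8x}{(x^2-1)^2}\,\dd x\wedge\frac{\dd y}{y}.
\]
After the substitution $y\mapsto y^2$, this is the polar part found in \cite{Bed26}.
\end{eg}

\section{Application to the flatness of products of dual webs}

\noindent Let $\F$ be a foliation of positive degree on $\pp$. Its {\sl tangencies} with a non-invariant line $\ell$ are the zeros, counted with multiplicity, of the restriction to $\ell$ of a local $1$-form defining $\F$. The lines dual to these points are the directions at $\check\ell\in\pd$ of the {\sl dual web} $\Leg\F$. We write $\tau(\F,s)$ for the multiplicity of $s$ as a tangency with a generic line through $s$; it is positive exactly when $s$ is singular. The foliation is {\sl reduced convex} if inflection points occur only on leaves contained in lines, and there are exactly $3\deg\F$ invariant lines.

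We shall use one known fact \cite[Lemme~6.8]{BM18}: {\sl every singularity of a reduced convex foliation is non-degenerate, that is, has invertible linear part.}

The following is \cite[Theorem~5.1]{Bed26}. The case of one foliation is \cite[Theorem~2]{MP13}, and hypothesis (H1) is due to \textsc{Pracias} and \textsc{Falla Luza}~\cite{PF24}.

\begin{thm}\label{thm:flat}
Consider reduced convex foliations $\F_1,\ldots,\F_k$ on $\pp$ such that
\begin{itemize}
\item[(H1)] the tangency locus of any two of them consists of lines invariant by both;
\item[(H2)] no three of them have a common singular point $s$ with the same value of $\tau(\,\cdot\,,s)$.
\end{itemize}
Then $\W=\Leg\F_1\boxtimes\cdots\boxtimes\Leg\F_k$ has zero curvature.
\end{thm}

\begin{proof}
As in \cite{Bed26}, we apply Theorem~\ref{thm:strong} to each irreducible component $C$ of $\Delta(\W)$. Let $\check\ell$ be a generic point of $C$; then $\ell$ is invariant by none of the $\F_i$. A repeated direction of $\W$ at $\check\ell$ comes from a point $s\in\ell$ which is a multiple tangency of some $\F_i$, or a tangency of both $\F_i$ and some other $\F_j$. Suppose that $\F_i$ is regular at $s$. By convexity in the first case and by (H1) in the second, $s$ lies on an $\F_i$-invariant line. This line is the tangent to $\F_i$ at $s$, so it is $\ell$, a contradiction. Hence $s$ is one of the finitely many singular points of the $\F_i$.

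It follows that $C$ is the line dual to such a point $s$. A generic line through $s$ contains no other singular point, so only the direction of $C$ itself can be repeated. Near $\check\ell$ we thus have $\W=\W_n\boxtimes\W_{d-n}$, where $C$ is totally invariant by $\W_n$ and $\W_{d-n}$ is regular and transverse to $C$.

Take affine coordinates $(u,v)$ centered at $s$, in which $\ell$ is not vertical and has no tangency at infinity. Parametrize lines by $v=xu-y$, so that $C=\{y=0\}$. If $\F_i$ is given by $a\,\dd u+b\,\dd v$, the slopes $p$ of $\Leg\F_i$ are the roots of
\[
F(x,y,p)=a(p,xp-y)+x\,b(p,xp-y).
\]
For generic $x$, the function $F(x,0,p)$ vanishes to order $\tau=\tau(\F_i,s)$ at $p=0$, so $\F_i$ contributes $\tau$ slopes to $\W_n$. If $\tau\geq1$, the singularity $s$ is non-degenerate, whence $F_y(x,0,0)=-a_v(s)-x\,b_v(s)\neq0$ for generic $x$. These $\tau$ slopes therefore satisfy $p^\tau=y\cdot(\text{unit})$. They have order $1/\tau$, and so form one orbit, with $\nu=\tau$ and $\kappa=1$.

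By (H2), each value $\tau\geq1$ occurs at most twice. Thus $\W_n^{\rm wk}$ is non-degenerate along $C$, and $\W_n^{\rm str}$ has at most two slopes, so that $K(\W_n^{\rm str})=0$. By Theorem~\ref{thm:strong}, $K(\W)$ has no pole along $C$. It is therefore a holomorphic $2$-form on $\pd$, and must vanish.
\end{proof}

\end{document}
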